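\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\LL}{\mathfrak L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\K}{K}

\title[Integration up to homeomorphism]{Integration up to homeomorphism in Hensel minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
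Extending a theorem of Hrushovski and Kazhdan, Stout and Vermeulen proved that in an effective $1$-h-minimal field of equicharacteristic zero, the motivic integral with values in $\RV$ is a complete invariant for definable bijection. We prove the corresponding theorem for definable homeomorphism, under the same hypotheses and for arbitrary definable sets. Every definable set is homeomorphic to the pullback of a definable topological space in $\RV$, and two pullbacks are homeomorphic exactly when the underlying spaces are related by explicit blow-ups. The theorem for bijections follows by forgetting the topology. As an application, over fields such as $\mathbb C((t))$, semi-algebraic sets which are subanalytically homeomorphic are semi-algebraically homeomorphic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Motivic integration, from Kontsevich and Denef--Loeser~\cite{DL} to the model-theoretic versions of Cluckers--Loeser~\cite{CL} and Hrushovski--Kazhdan~\cite{HK}, attaches to a set over a valued field some data over the residue field and the value group. In the version of Hrushovski--Kazhdan these data determine the set up to definable bijection. This was proved for algebraically closed valued fields of equicharacteristic zero in~\cite{HK}, for power-bounded $T$-convex fields by Yin~\cite{Yin}, and for all effective $1$-h-minimal fields of equicharacteristic zero by Stout--Vermeulen~\cite{SV}.

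These theorems cut a set into cells and forget how the cells fit together. For instance, they do not distinguish the maximal ideal $\cM$ from $(\cM\setminus\{0\})\cup\{1\}$. Over the reals there is a finer classification: compact semi-algebraic sets can be triangulated, and by the Hauptvermutung of Shiota--Yokoi~\cite{SY} the triangulation is unique up to subdivision. Over $p$-adic fields, Serre~\cite{Se} classified compact analytic manifolds and Darni\`ere~\cite{Da} triangulated semi-algebraic sets. In equicharacteristic zero, the local structure of definable sets is controlled by the t-stratifications of Halupczok~\cite{Ha}; see also~\cite{BWH}. We know of no counterpart to the Hauptvermutung for definable sets in valued fields.

In this article we prove one, by showing that the isomorphism of Stout--Vermeulen holds without cutting.

\subsection{Main results}
Let $\cT$ be a complete $1$-h-minimal theory of equicharacteristic zero valued fields~\cite{CHR}, let $K$ be a model, and let
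\[
\rv\colon K\to\RV=K^\times/(1+\cM)\cup\{0\}
\]
be the leading term map. Following~\cite{SV}, call $\cT$ \emph{effective} if, in every model and for every $A\subset K$, each $A$-definable element of $\RV$ is the leading term of an $A$-definable element of $K$. Examples include henselian fields with algebraically closed, real closed, $p$-adically closed or pseudofinite residue field, with or without analytic structure, and power-bounded $T$-convex fields~\cite[Sec.\,3]{SV}.

Give $\RV$ the quotient topology. Thus non-zero points are isolated, and the sets $\{|\xi|<\gamma\}$ form a neighbourhood basis at $0$. A \emph{space} is a definable set $X\subset K^N\times\RV^m$ which is finite-to-one over $K^N$, with the induced topology. An \emph{$\RV$-space} is a definable set $R\subset\RV^N\times\RV^m$ which is finite-to-one over $\RV^N$, again with the induced topology. Its first $N$ coordinates are called \emph{principal} and the others \emph{auxiliary}. Its lift is the space
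\[
\LL R=\{(u,\zeta)\in K^N\times\RV^m\mid(\rv(u),\zeta)\in R\}.
\]
The fibres of $\LL R\to R$ are called \emph{boxes}. The \emph{weight} of a point of $R$ is the dimension of its box, that is, its number of non-zero principal coordinates. An \emph{isomorphism} of $\RV$-spaces is a definable homeomorphism which preserves weights.

Given an $\RV$-space $R$ and a continuous definable function $\delta\colon R\to\RV$, put
\begin{align*}
R[\delta]&=\{(\theta,\xi)\mid \xi\in R,\ \theta=\delta(\xi)\},\\
R\langle\delta\rangle&=\{(\theta,\xi)\mid \xi\in R,\ \theta\in\delta(\xi)\cdot\rv(\cM)\},
\end{align*}
where $\theta$ is a new principal coordinate. We call $R\langle\delta\rangle$ a \emph{blow-up} of $R[\delta]$. For $R$ a point and $\delta=1$ it replaces $\{1\}$ by $\rv(\cM)$. This is the relation $I_{\mathrm{sp}}$ of~\cite{HK,SV}, except that $\rv(\cM)$ is no longer split into $\{0\}$ and its complement.

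Write $\equiv$ for the equivalence relation generated by isomorphisms and blow-ups. Under topological sum and product, the definable homeomorphism classes of spaces form a semiring $\K_+\VF^\tp$, and the isomorphism classes of $\RV$-spaces form a semiring $\K_+\RV^\tp$. Extending $\delta$ by zero to a sum, or pulling it back to a product, shows that $\equiv$ is a congruence on the latter. We denote it by $I_{\mathrm{sp}}^\tp$.

\begin{thm}\label{thm:main}
Assume that $\cT$ is effective.
\begin{enumerate}
\item Every space is definably homeomorphic to $\LL R$ for some $\RV$-space $R$.
\item $\LL R$ and $\LL S$ are definably homeomorphic if and only if $R\equiv S$.
\end{enumerate}
Hence $\LL$ is inverse to an isomorphism of semirings
\[
\int\colon\K_+\VF^\tp\to\K_+\RV^\tp/I_{\mathrm{sp}}^\tp .
\]
Statements (1) and (2) also hold for pairs consisting of a space, or an $\RV$-space, and a definable subset.
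\end{thm}

The sets need not be smooth, bounded or locally closed, and no parameters are added. The main point is the ``only if'' part of (2). Effectivity is necessary for the theorem to hold over all parameter sets, see Remark~\ref{rem:nec}.

Forgetting the topology gives the main theorem of~\cite{SV}, which is not used in our proof. Here $\K_+\VF$ and $\K_+\RV[*]$ are the semirings of~\cite{SV}, defined using arbitrary definable bijections.

\begin{cor}[{\cite[Thm.\,1.1.2]{SV}}]\label{cor:SV}
If $\cT$ is effective, then $\LL$ induces an isomorphism $\K_+\RV[*]/I_{\mathrm{sp}}\to\K_+\VF$.
\end{cor}

By Theorem~\ref{thm:main}, the classification up to homeomorphism depends only on the structure induced on $\RV$. This has the following consequence.

\begin{cor}\label{cor:an}
Let $K_0$ be a henselian field of equicharacteristic zero whose theory is effective, for example $\mathbb C((t))$ or $\mathbb R((t))$. Equip it with a separated analytic structure as in~\cite{CLR}. If two semi-algebraic sets over $K_0$ are subanalytically homeomorphic, then they are semi-algebraically homeomorphic. Moreover, every subanalytic set is subanalytically homeomorphic to a semi-algebraic subset of some $K_0^N$.
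\end{cor}

\subsection{Further avenues}
We do not treat volume forms or mixed characteristic. Without effectivity, \cite[Thm.\,1.1.1]{SV} still provides a surjective integration map, and we do not know whether its topological version holds. Our proof uses effectivity not only to lift homeomorphisms, but also to form cones in Lemma~\ref{lem:cone}. It would also be interesting to have a classification up to bi-Lipschitz homeomorphism.

\subsection{Outline}
As in~\cite{HK,SV}, we integrate one variable at a time, using averages of centres on the line and an exchange of two variables in the plane. The new difficulty is that the equivalences obtained on the fibres must fit together continuously.
\begin{itemize}
\item Section~\ref{sec:prelim} collects what we need about Hensel minimality and t-stratifications.
\item In Section~\ref{sec:triv} we show that bounded families are generically trivial through maps which are uniformly close to the identity. This replaces compactness arguments. We also compare two transversal sections along a curve.
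\item In Section~\ref{sec:lift} we lift isomorphisms and blow-ups to homeomorphisms.
\item In Section~\ref{sec:int} we remove finitely many points from a space, integrate the rest along coordinates, and restore the points as cone points. A Fubini theorem shows that the choice of coordinates does not matter.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
From now on $\cT$ is effective and $K$ is sufficiently saturated, with valuation ring $\cO$ and residue field $k$. The valuation is written multiplicatively, and $|x|=\max_i|x_i|$ for tuples.

Fix a small set $A\subset K$. \emph{Definable} means $A$-definable, \emph{$s$-definable} means $As$-definable, and $\acl$ is taken over $A$. Everything is proved for all $A$ at once, so results may be applied over $As$ for $s\in K^e$. Objects constructed over each value of a parameter are tacitly arranged in definable families, by logical compactness. We write $\RV^\eq$ for the definable quotients of definable subsets of powers of $\RV$.

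For distinct $\xi,\xi'\in\RV$ put $d(\xi,\xi')=\max(|\xi|,|\xi'|)$. Together with $|x-x'|$ on $K$, this gives a maximum ultrametric $d$ inducing the topology of $K^N\times\RV^m$. The map $\rv$ sends $B_{<\gamma}(x)$ onto $B_{<\gamma}(\rv(x))$. A \emph{label} is a tuple from $\RV$ which has been recoded to have non-zero entries, so that labels are discrete.

\subsection{Hensel minimality and effectivity}
We use the following facts. The first three are from~\cite{CHR} and are largely recalled in~\cite[Sec.\,2]{SV}. For the last two see~\cite[Lem.\,3.1.4, Sec.\,4.1]{SV}.
\begin{itemize}
\item[(H1)] For definable $W\subset K\times\RV^m$ there is a finite definable $C\subset K$ which \emph{prepares} $W$: the fibre $W_s$ is constant on each ball disjoint from $C$. For definable $W\subset K^N\times\RV^m$ there is a definable map $\chi\colon K^N\to\RV^{m'}$ such that $W_x$ depends only on $\chi(x)$. The points of a finite definable set can be labelled definably.
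\item[(H2)] On $K$, $\acl$ satisfies exchange. A definable subset of $K^e$ has dimension $e$ if and only if it has interior. Definable functions on $K^e$ are continuous outside a set of smaller dimension. Definable unions indexed by $\RV^m$ do not increase dimension. In particular, parameters from $\RV$ do not enlarge the algebraic closure inside $K$.
\item[(H3)] For a definable family of functions $b\colon K\to K$ indexed by $\RV^m$, there is a finite definable $C$ such that each $b$ has the \emph{Jacobian property} on each open ball disjoint from $C$. That is, $b$ is differentiable there, $\mu=\rv(b')$ is constant, $\rv(b(s)-b(s'))=\mu\rv(s-s')$, and if $\mu\neq0$ then $b$ maps open balls of radius $\gamma$ onto open balls of radius $|\mu|\gamma$.
\item[(H4)] If $\xi\in(\RV^\times)^e$ satisfies $\xi_i\notin\acl(\xi_1,\dots,\xi_{i-1})$ for all $i$, then $\rv^{-1}(\xi)$ meets no definable set of dimension less than $e$.
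\item[(H5)] On $\RV$, $\acl$ satisfies exchange, and $\acl(B)\cap\RV=\rv(\acl(B)\cap K)$ for $B\subset K$.
\end{itemize}

\subsection{Cells on the line}
An \emph{ideal} is a non-zero $\cO$-submodule of $K$ which is definable with parameters. A \emph{ball} in $K$ is a coset of an ideal. A non-empty finite definable set $C\subset K$ is \emph{balanced} if it comes with a definable choice of a point in each non-empty set $C\cap B$, for $B$ a ball.

\begin{lem}
Every finite definable $C'\subset K$ is contained in a balanced set.
\end{lem}
\begin{proof}
We may assume $C'\neq\emptyset$. Call the non-empty sets $C'\cap D$, for $D$ a ball, clusters. The average of $C'\cap D$ lies in $D$, as $k$ has characteristic zero. Let $C\supset C'$ be the set of these averages, and let $B$ be a ball meeting $C$. If $B$ meets $C'$, choose the average of $C'\cap B$. Otherwise, every cluster with average in $B$ is cut out by a ball containing $B$. These clusters are nested, and we choose the average of the smallest.
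\end{proof}

Let $C$ be balanced. A \emph{$C$-ball} is a maximal ball disjoint from $C$, and a \emph{$C$-cell} is a $C$-ball or a point of $C$. Each $C$-cell has the form $E=c_E+\rv^{-1}(\theta_E)$, where $c_E$ is the chosen point among the points of $C$ nearest to $E$. We identify the set $K/C$ of all $C$-cells with the $\RV$-space of pairs consisting of $\theta_E$ and the label of $c_E$. Its lift is homeomorphic to $K$ by translations. If $D$ is a union of $C$-cells, write $D/C$ for the corresponding subspace.

Given an ideal $J$, the \emph{$J$-cells of $C$} are the sets $c+J$ with $c\in C$, and the $C$-balls disjoint from $C+J$. They partition $K$ and are invariant under translation by $J$. For $s\in C+J$ let $\bar s$ be the chosen point of $C\cap(s+J)$, and otherwise put $\bar s=s$. Thus $s-\bar s\in J$.

An \emph{open cell} is a set $a+\rv^{-1}(\Delta)$, where $\Delta$ is either a single element of $\RV^\times$ or $\rv(J)$ for an ideal $J$. In a definable family of open cells, $a$ and $\Delta$ are required to depend definably on the index.

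\begin{lem}\label{lem:cells}
The following hold in definable families indexed by $\RV^\eq$.
\begin{enumerate}
\item Every ball is an open cell.
\item Suppose that $b$ has the Jacobian property, with $\mu\ne0$, on an open ball containing the open cell $D=a+\rv^{-1}(\Delta)$. Then $b(D)$ is an open cell $a^*+\rv^{-1}(\Delta^*)$, where $\Delta^*$ is a singleton if $\Delta$ is, and $\Delta^*=\mu\Delta$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let a balanced set $C$ prepare the family. Each ball is a $C$-ball or contains a chosen point of $C$.

(2) If $\Delta=\rv(J)$, take $a^*=b(a)$. Otherwise argue as in (1) for $b(D)$. Either it is a $C$-ball, or it contains a chosen point $b(s)$, and then $a^*=b(s)-b'(s)(s-a)$ works.
\end{proof}

\subsection{t-stratifications}
A \emph{risometry} of a ball $B\subset K^N$, or of $K^N$, is a bijection $\phi$ such that
\begin{equation}\label{eq:riso}
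|\phi(x)-\phi(x')-(x-x')|<|x-x'|\quad\text{for }x\ne x'.
\end{equation}
A map $\chi$ is \emph{$e$-translatable} on $B$ if there are a risometry $\phi$ of $B$, definable with parameters, and an $e$-dimensional subspace $V\subset K^N$, such that $\chi(\phi(x))=\chi(\phi(x'))$ whenever $x-x'\in V$. The reduction of $V$ in $k^N$ is called the \emph{direction}. A \emph{t-stratification reflecting} $\chi\colon K^N\to\RV^m$ is a partition $K^N=S_0\sqcup\dots\sqcup S_N$ with $\dim S_e\le e$, such that $\chi$ and the partition are jointly $e$-translatable on every open or closed ball disjoint from $S_{<e}=\bigcup_{i<e}S_i$.

\begin{thm}\label{thm:tstrat}\leavevmode
\begin{enumerate}
\item \textup{\cite[Thm.\,5.5.3]{CHR}} Every definable $\chi\colon K^N\to\RV^m$ is reflected by a definable t-stratification.
\item \textup{\cite[Prop.\,3.19]{Ha}} Consider a definable family of maps $\chi_q\colon K^N\to\RV^m$ together with t-stratifications reflecting them. Write $q\sim q'$ if some risometry of $K^N$, definable with parameters, carries the map and the strata for $q$ to those for $q'$. Then the classes of $\sim$ are the fibres of a definable map to $\RV^\eq$. Moreover, there is a definable family $(\alpha_{q,q'})_{q\sim q'}$ of such risometries with $\alpha_{q',q''}\circ\alpha_{q,q'}=\alpha_{q,q''}$.
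\end{enumerate}
\end{thm}

The hypotheses of~\cite{Ha} are verified for $1$-h-minimal theories in~\cite[Sec.\,5.5]{CHR}. The theorem also applies over parameters from $\RV$.

\begin{lem}\label{lem:flow}
Let $B=D\times W\subset K^e\times K^M$ be an open ball with $0\in W$, on which $\chi$ is $e$-translatable with direction $k^e\times0$. Let $p,p'\in D$, and let $\ell\colon K^M\to K^e$ be linear with coefficients in $\cO$. Then there is a risometry $\beta$ of $W$, definable with parameters, such that
\[
\chi(p,y)=\chi(p'-\ell(\beta y),\beta y)\quad\text{for }y\in W.
\]
If $\ell=0$, we may take $|\beta y-y|\le|p-p'|$ for all $y$.
\end{lem}
\begin{proof}
First note that a self-map $f$ of $D$ which is definable with parameters and satisfies~\eqref{eq:riso} is surjective. Indeed, suppose that $z\in D$ is not a value. The balls $B_{\le|f(x)-z|}(x)$ form a chain. They have a common point $x_0$, by definable spherical completeness~\cite[Lem.\,2.7.1]{CHR} in each coordinate. But $x_1=x_0+z-f(x_0)$ satisfies $|f(x_1)-z|<|x_1-x_0|$, a contradiction.

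After composing $\phi$ with an affine risometry we may assume that $\chi(\phi(t,y))$ does not depend on $t$. Put $\pi(t,y)=t+\ell(y)$. By the above, $t\mapsto\pi\phi(t,y)$ is a risometry of $D$ for each $y$. Let $t(y)$ be the preimage of $p'$. By~\eqref{eq:riso}, the function $t(y)$ is $1$-Lipschitz. Hence the second component $\psi_{p',\ell}(y)$ of $\phi(t(y),y)$ satisfies~\eqref{eq:riso}. It is a bijection of $W$, because $B\cap\pi^{-1}(p')$ is a graph over $W$. Take $\beta=\psi_{p',\ell}\circ\psi_{p,0}^{-1}$. If $\ell=0$, the preimages of $p$ and $p'$ are at distance $|p-p'|$, which gives the bound.
\end{proof}

\section{Triviality of definable families}\label{sec:triv}

\subsection{Uniform triviality}
The following is a version of Hardt triviality~\cite{Hardt}. What it adds to Theorem~\ref{thm:tstrat} is property (3).

\begin{prop}\label{prop:triv}
Let $X\subset K^e\times\cO^M\times\RV^m$ be definable. There are a definable open set $U\subset K^e$ with $\dim(K^e\setminus U)<e$, a definable equivalence relation $\sim$ on $U$ with open classes, and a definable family $(\alpha_{p,p'})_{p\sim p'}$ of bijective isometries of $\cO^M$, such that
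\begin{enumerate}
\item $\alpha_{p',p''}\circ\alpha_{p,p'}=\alpha_{p,p''}$,
\item $\alpha_{p,p'}\times\id$ maps $X_p$ onto $X_{p'}$, and
\item for each $p\in U$, $\alpha_{p,p'}$ tends to the identity uniformly as $p'\to p$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a definable $\chi$ on $K^e\times K^M$ whose value at $(p,y)$ determines the fibre $X_{p,y}\subset\RV^m$ and whether $y\in\cO^M$. Theorem~\ref{thm:tstrat}, applied to the maps $\chi(p,\cdot)$, gives $\sim$ and $\alpha$ on all of $K^e$, satisfying (1) and (2). Let $U$ be the interior of the set of points which are interior to their class and satisfy (3).

Suppose that $\dim(K^e\setminus U)=e$. By (H2) there are $\epsilon\le1$ and a closed ball $D$ inside one class with the following property: arbitrarily near each $p\in D$ there is a $p'$ such that $\alpha_{p,p'}$ moves some point by at least $\epsilon$. From now on we allow parameters. Fix $p_0\in D$ and put
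\[
Z=\{(p,y,y')\in D\times\cO^{2M}\mid|\alpha_{p_0,p}(y)-y'|<\epsilon\}.
\]
Each $Z_p$ is invariant under translations of norm less than $\epsilon$.

Rescale $K^e$ so that $D=B_{\le r}(0)$, where $r>|t|>1$ for some $t\in K$. Take a t-stratification reflecting the indicator functions of $Z$ and $K^e\times\cO^{2M}$. By (H4), some open ball $D'\subset D$ of radius $r$ misses the projection of $S_{<e}$. So we have $e$-translatability on $D'\times B_{<r}(0)$. If $v\in V$ has norm $1$, then some vector $tv+v'$ with $|v'|<|t|$ joins two points of $D'\times\cO^{2M}$. Hence the direction is $k^e\times0$.

By Lemma~\ref{lem:flow} with $\ell=0$, we get $Z_p=Z_{p'}$ for $p,p'\in D'$ with $|p-p'|<\epsilon$. Then $\alpha_{p,p'}$ moves every point by less than $\epsilon$, a contradiction.
\end{proof}

By (1) and (3), the map $(p',y)\mapsto(p',\alpha_{p,p'}(y))$ is a homeomorphism over the class of $p$. We also write $\alpha_{p,p'}$ for $\alpha_{p,p'}\times\id$.

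\begin{lem}\label{lem:fibrewise}
Let $\phi_s\colon X_s\to Y_s$, for $s\in K$, be a definable family of homeomorphisms between spaces. Then $(s,x)\mapsto(s,\phi_s(x))$ is a homeomorphism over a cofinite definable subset of $K$.
\end{lem}
\begin{proof}
By symmetry and compactness, it suffices to prove continuity at $(s,x)$ when $s\notin\acl(\emptyset)$. Given a ball $B'$ around $\phi_s(x)$, take a ball $B$ around $x$ with $\phi_s(B\cap X_s)\subset B'$. Choose the field coordinates of centres of $B$ and $B'$ generically over $s$. By (H2), $s$ is not algebraic over the resulting parameters for $B$ and $B'$. So the inclusion holds for all $s'$ near $s$.
\end{proof}

\subsection{Transversal sections}
Write $w$ for the first coordinate function on $K^M$.

\begin{prop}\label{prop:sections}
Let $X\subset K\times K^M\times\RV^m$ be definable. There is a finite definable set $C\subset K$ such that, whenever $s$ is at distance $\gamma>0$ from $C$, some $s$-definable bijective isometry $\beta$ of $B_{<\gamma}(0)\subset K^M$ fixes $0$ and satisfies
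\[
X_{s,y}=X_{s-w(\beta y),\,\beta y}\quad\text{for }|y|<\gamma.
\]
For a definable family of sets $X$ indexed by a power of $\RV$, one set $C$ works for all members, and $\beta$ is definable over $s$ and the index.
\end{prop}
\begin{proof}
Let $\chi(s,y)$ determine $X_{s,y}$ and whether $y=0$. Choose a definable family of t-stratifications $T^s$ of $K^M$ reflecting $\chi(s,\cdot)$. Let $\chi^+(s,y)$ consist of $\chi(s,y)$ and the index of the stratum of $T^s$ containing $y$. Take a t-stratification of $K^{1+M}$ reflecting $\chi^+$, and let $C$ consist of $0$ and the first coordinates of the points of its stratum $S_0$.

Put $W=B_{<\gamma}(0)$. On $B_{<\gamma}(s)\times W$ the map $\chi^+$ is $1$-translatable. The direction is $k\times0$, since $\chi$ detects the axis $y=0$. By Lemma~\ref{lem:flow}, the two maps
\[
\chi_0(y)=\chi^+(s,y),\qquad\chi_1(y)=\chi^+(s-w(y),y)
\]
on $W$ differ by a risometry which is definable with parameters.

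It remains to remove these parameters. Extend the risometry by the identity outside $W$. Extend $\chi_0$ and $\chi_1$ by a new constant value, with stratum index $M$. The ball $W$ meets $T^s_0$, because $\chi(s,\cdot)$ detects the point $0$. Hence every ball disjoint from $T^s_0\cap W$ is inside $W$ or disjoint from it, and so $\chi_0$ describes a map with a t-stratification reflecting it. The same then holds for $\chi_1$. By Theorem~\ref{thm:tstrat}(2), some $s$-definable risometry carries $\chi_0$ to $\chi_1$. Its restriction to $W$ is the required $\beta$.

The conclusion persists when $C$ is enlarged, so the statement on families follows from (H2).
\end{proof}

\section{The lifting map}\label{sec:lift}

\subsection{Definitions}
For the induction we need two kinds of extra structure.

A \emph{marking} is an arbitrary definable map to some $\RV^m$, for instance the indicator function of a subset. From now on all spaces and $\RV$-spaces may carry a marking. Lifts and blow-ups inherit it, and all homeomorphisms and isomorphisms are required to preserve it. We always apply Propositions~\ref{prop:triv} and~\ref{prop:sections} to the graph of the marking, so that the maps they provide do so.

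A \emph{colouring} is a locally constant definable map to $\RV^\eq$. We use the same letter for a colouring and its values, and write $R_\nu$ for the part of colour $\nu$. Lifts and blow-ups inherit colourings. For coloured $\RV$-spaces, $R\equiv S$ means that there is a chain of colour-preserving isomorphisms and blow-ups. Such a chain can be restricted to any definable set of colours. A coloured object is the topological sum of its parts, so a definable bijection which is an isomorphism on each part is an isomorphism.

We say that $R$ \emph{presents} $X$ if there is a definable homeomorphism $\LL R\to X$, preserving colours when these are given. If a colouring of $\LL R$ is constant on boxes, then it comes from a colouring of $R$, because $\LL R\to R$ is open.

A \emph{truncation} of a tuple $\xi\in\RV^m$ is obtained by replacing all entries of norm less than some $\gamma$ by $0$. The truncations of $\xi$ form a finite chain. If $\xi'$ is close enough to $\xi$, then $\xi$ is a truncation of $\xi'$. Given a locally constant function $\delta$ on $R\subset\RV^m$, the \emph{root} $\xi^0$ of $\xi\in R$ is the truncation with the most zeros among those which lie in $R$ and have the same value of $\delta$ as $\xi$. The root is a locally constant function of $\xi$.

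\subsection{Lifting homeomorphisms}
Write $P(\xi)=\rv^{-1}(\xi)$ for a tuple $\xi$.

\begin{lem}\label{lem:box}
Let $\tau,\xi,\eta$ be tuples from $\RV^\times$.
\begin{enumerate}
\item If $\theta\in\acl(\xi)\cap\RV^\times$, then there is a continuous $\xi\theta$-definable map $b\colon P(\xi)\to P(\theta)$.
\item If $\xi$ and $\eta$ have the same length and $\acl(\tau\xi)=\acl(\tau\eta)$, then there is a $\tau\xi\eta$-definable homeomorphism $P(\tau,\xi)\to P(\tau,\eta)$ over $P(\tau)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By (H5) we may pass to a subtuple and assume that $\xi=(\xi_1,\dots,\xi_n)$ is $\acl$-independent. For $u\in P(\xi)$, the ball $P(\theta)$ contains a point of $\acl(u)$. By averaging, it contains a $u\theta$-definable point $b(u)$.

Fix all coordinates of $u$ except $u_i$. By (H4), $P(\xi_i)$ contains no point algebraic over them. So $u_i\mapsto b(u)$ has the Jacobian property on $P(\xi_i)$. Its image lies in $P(\theta)$, so it multiplies distances by at most $|\theta|/|\xi_i|$. Hence $b$ is Lipschitz.

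Suppose in addition that $\theta\notin\acl(\xi_{<n})$. Then $P(\theta)$ contains no point algebraic over $u_{<n}$, by (H4). By (H1), the image of $u_n\mapsto b(u)$ is therefore all of $P(\theta)$, and distances are multiplied by exactly $|\theta|/|\xi_n|$. So in this case $u\mapsto(u_{<n},b(u))$ is a homeomorphism $P(\xi)\to P(\xi_{<n},\theta)$.

(2) By Steinitz exchange, we can pass from $\xi$ to a permutation of $\eta$ by replacing one entry at a time by an entry of $\eta$, without changing the algebraic closure over $\tau$. So we may assume that $\xi$ and $\eta$ are single elements. If they are algebraic over $\tau$, take $b\colon P(\tau)\to P(\xi)$ and $b^*\colon P(\tau)\to P(\eta)$ from (1), and multiply the last coordinate by $b^*/b$. Otherwise, apply the previous paragraph to a basis of $\tau$ followed by $\xi$.
\end{proof}

\begin{lem}\label{lem:function}
Let $R$ be an $\RV$-space and $\delta\colon R\to\RV$ a continuous definable function. Then there is a continuous definable $b\colon\LL R\to K$ which lifts $\delta$. In particular, $\LL R$ is definably homeomorphic to a subset of a power of $K$.
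\end{lem}
\begin{proof}
On the open set where $\delta\ne0$, the function $\delta$ is locally constant. Let $\xi^0$ be the corresponding root. The value $\delta(\xi)$ is algebraic over the non-zero principal coordinates of $\xi^0$. On the box of $\xi$, let $b$ be the projection to these coordinates followed by the map that Lemma~\ref{lem:box}(1) attaches to $\xi^0$. This is continuous, since the root is locally constant. The extension by zero is continuous since $|b|=|\delta|$. For the last statement, lift each auxiliary coordinate.
\end{proof}

\begin{prop}\label{prop:lift}
Every isomorphism $R\to S$ of $\RV$-spaces lifts to a definable homeomorphism $\LL R\to\LL S$. If $R\equiv S$, then $R$ presents $\LL S$.
\end{prop}
\begin{proof}
Let $G$ be the graph of the isomorphism. For $\omega=(\xi,\eta)\in G$ we construct an $\omega$-definable homeomorphism $f_\omega$ from the box of $\xi$ to the box of $\eta$, by induction on the number of non-zero entries of $\omega$. If no proper truncation of $\omega$ lies in $G$, use Lemma~\ref{lem:box}(2) with $\tau$ empty.

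Otherwise, let $\omega^-=(\xi^-,\eta^-)$ be the proper truncation in $G$ with the fewest zeros. Let $\tau$ consist of the non-zero principal coordinates of $\xi^-$. Let $\xi'$ and $\eta'$ consist of the non-zero principal coordinates of $\xi$ and $\eta$ which the truncation removes. These two tuples have the same length, as weights are preserved, and they are interalgebraic over $\tau$. Let $f_\omega$ be the map $P(\tau,\xi')\to P(\tau,\eta')$ of Lemma~\ref{lem:box}(2), followed by $f_{\omega^-}\times\id$.

The maps $f_\omega$ combine to a definable bijection $f$. Let $x$ lie over $\omega$. If $x'$ is close to $x$, then it lies over some $\omega'$ close to $\omega$, and $\omega$ is a truncation of $\omega'$. By construction $f_{\omega'}$ then covers $f_\omega$ under the coordinate projections, and its remaining coordinates are small. So $f$ is continuous at $x$. The same argument applies to $f^{-1}$.

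For a blow-up, let $b$ lift $\delta$ as in Lemma~\ref{lem:function}. Then $(t,x)\mapsto(t-b(x),x)$ is a homeomorphism $\LL(R[\delta])\to\LL(R\langle\delta\rangle)$.
\end{proof}

\subsection{Operations on $\RV$-spaces}
The first lemma adapts the averaging argument of~\cite[Sec.\,5.4]{SV}.

\begin{lem}[Subdivision]\label{lem:cut}
Let $C$ be balanced, let $R$ be a coloured $\RV$-space, and let $a\colon R\to C$ be definable and locally constant. Put
\[
R'=\{(\xi,E)\in R\times K/C\mid E\subset a(\xi)+\rv^{-1}(\xi_1)\},
\]
with $\theta_E$ replacing $\xi_1$ as a principal coordinate. Then $R\equiv R'$.
\end{lem}
\begin{proof}
Induct on the largest number of points of $C$ in a ball $a(\xi)+\rv^{-1}(\xi_1)$ with $\xi_1\neq0$. If it is zero, then $R'\to R$ is an isomorphism.

Otherwise, the points for which this ball meets $C$ form a clopen set, on which $\xi_1$ takes finitely many values. This set is isomorphic to $R_0[\xi_1]$, where $R_0$ is obtained from it by making $\xi_1$ auxiliary. Replace it by $R_0\langle\xi_1\rangle$, and replace $a(\xi)$ by the chosen point $a'$ of $C$ in the ball. The sets $a'+\rv^{-1}(\theta)$ with $|\theta|<|\xi_1|$ partition the ball. So $R'$ is unchanged up to isomorphism, while the number decreases.
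\end{proof}

\begin{lem}[Equivalence in families]\label{lem:family}
Let $C$ be balanced, and let $F_E,F'_E$ be definable families indexed by a definable set of $C$-balls $E$. Suppose that for each $E$ and each $s\in E$, they are equivalent coloured $\RV$-spaces over $As$. Then
\[
\bigsqcup_E\{\theta_E\}\times F_E\equiv\bigsqcup_E\{\theta_E\}\times F'_E,
\]
where $\theta_E$ is a principal coordinate.
\end{lem}
\begin{proof}
A chain of isomorphisms and blow-ups is coded by a subset of a power of $\RV$. By compactness there is a definable family $W_s$ of codes of chains from $F_E$ to $F'_E$, for $s\in E$. Let $C'$ prepare this family. If $E\cap C'=\emptyset$, let $W_E$ be the constant value of $W_s$ on $E$. Otherwise let it be the value at the average of $E\cap C'$. Then $W_E$ depends definably on $E$.

Multiply each chain $W_E$ by $\{\theta_E\}$ and take the sum over $E$, treating the finitely many shapes of chains one after another. Only finitely many $E$ share a value of $\theta_E$, so all terms of the resulting chain are $\RV$-spaces.
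\end{proof}

Let $\Sigma$ be a finite definable subset of a coloured space $X$. Let $\gamma_0$ be the minimum of $1$, the distances between distinct points of $\Sigma$, and the norms of their non-zero $\RV$-coordinates. Suppose that $0<d(x,\sigma)<\gamma_0$ with $\sigma\in\Sigma$. List the elements $\rv(x_i-\sigma_i)$ for the field coordinates, followed by those $\RV$-coordinates of $x$ which vanish at $\sigma$. Let $\rho(x)$ be the first entry of maximal norm, so that $|\rho(x)|=d(x,\sigma)$. The \emph{radial colouring} of $X\setminus\Sigma$ gives such a point the colour $(\sigma,\rho(x))$, and gives all other points one further colour. It is constant on $B_{<\gamma}(x)$ whenever $\gamma\le d(x,\Sigma)$.

Colour $X\setminus\Sigma$ by its given colouring together with the radial one. Let $Q$ be an $\RV$-space with the same set of colours. Its \emph{cone} is $\widehat Q=Q\sqcup\Sigma$, where $Q$ is open and $\sigma\in\Sigma$ has weight $0$. A basic neighbourhood of $\sigma$ consists of $\sigma$ and the points of radial colour $(\sigma,\rho)$ with $|\rho|<\epsilon$. The point $\sigma$ keeps its colour and marking from $X$, and we forget the radial colouring on $\widehat Q$.

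\begin{lem}[Cones]\label{lem:cone}
The cone $\widehat Q$ can be realized as an $\RV$-space. If $Q\equiv Q'$ then $\widehat Q\equiv\widehat{Q'}$. If $Q$ presents $X\setminus\Sigma$, then $\widehat Q$ presents $X$.
\end{lem}
\begin{proof}
We may ignore the clopen part where $\rho$ is undefined. It suffices to re-embed $Q$ so that each point has norm $|\rho|$. We can then append the label of $\sigma$ and take $(0,\sigma)$ as cone point.

Invert the coordinates of norm greater than $1$, recording by a positive integer label which ones were inverted. Now all coordinates have norm at most $1$. The value $\rho(\xi)$ is algebraic over the principal coordinates of the root $\xi^0$ for $\rho$. By exchange and compactness there is a finite definable partition of $Q$, determined by $\xi^0$ and hence clopen, such that on each part one of the following holds:
\begin{itemize}
\item $\rho$ takes finitely many values;
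\item a fixed principal coordinate $\xi_j$ is non-zero, and is algebraic over $\rho$ and the other principal coordinates.
\end{itemize}
Label the parts by positive integers, multiply all coordinates by $\rho$, and append $\rho$ as an auxiliary coordinate. In the second case, interchange the coordinates $\rho$ and $\rho\xi_j$. The result is finite-to-one over its principal coordinates, is isomorphic to $Q$, and has the required norms.

Isomorphisms clearly extend to cones. Given $R$ and $\delta$, define $\delta'$ on $\widehat R$ to be $\rho\delta$ where $|\delta|\le1$, to be $\rho$ where $|\delta|>1$, and to be $0$ on $\Sigma$. Then $\delta'$ is continuous, and the cones of $R[\delta]$ and $R\langle\delta\rangle$ are isomorphic to $\widehat R[\delta']$ and $\widehat R\langle\delta'\rangle$.

Finally, if $Q$ presents $X\setminus\Sigma$, then so does its re-embedded copy, by Proposition~\ref{prop:lift}. The homeomorphism preserves $(\sigma,\rho)$, so it extends over $\Sigma$.
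\end{proof}

\section{The integration map}\label{sec:int}

\subsection{Surjectivity of the lifting map}\label{ss:constr}
Call a space \emph{bounded} if its field coordinates lie in $\cO$. Every space is homeomorphic to a bounded one: invert the coordinates of norm greater than $1$ and add a label. Call $Y\subset X$ \emph{thick} if, for some $\epsilon>0$, it contains all points of $X$ at distance less than $\epsilon$ from a point of $Y$.

\begin{lem}\label{lem:thick}
Let $O$ be a definable open subset of a space $X$.
\begin{enumerate}
\item Every colouring of $O$ has a refinement whose parts are thick in $X$.
\item Every finite definable open cover of $O$ is refined by a finite partition into definable open sets.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $I(x)$ be the set of $\gamma>0$ such that $B_{<\gamma}(x)\cap X$ lies in the part containing $x$. It is coded in $\RV^\eq$ by (H1), and it is constant on each of these balls. Add it to the colour.

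(2) Define $I_j(x)$ in the same way for the $j$th open set. The least $j$ for which $I_j(x)$ is largest is a locally constant function of $x$.
\end{proof}

We now describe the basic construction. Let $X$ be a bounded space of dimension at most $n$, and let $g$ be one of its field coordinates. Apply Proposition~\ref{prop:triv} to the fibres of $g$. We obtain $\alpha$ over the complement of a finite set $C_0$, which we may assume contains $0$. By local triviality, the fibres over $K\setminus C_0$ have dimension less than $n$. Let $O\subset X$ be a coloured definable open set on which $g$ avoids $C_0$. Assuming that marked spaces of dimension less than $n$ have presentations, we can make the following choices.
\begin{itemize}
\item[(a)] A refinement $\nu$ of the colouring such that each part $O_\nu$ is thick and $g(O_\nu)$ is bounded away from $C_0$.
\item[(b)] A definable family of $\nu$-coloured $\RV$-spaces $F_s$ such that $F_s$ presents $O_s=O\cap g^{-1}(s)$ over $As$.
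\item[(c)] A balanced set $C\supset C_0$ such that $F_s$, with its colouring and marking, has a constant value $F_E$ on each $C$-ball $E$.
\item[(d)] A definable family of ideals $J_{c,\nu}$, for $c\in C$, such that $c+J_{c,\nu}$ meets $C$ only in $c$, and $\alpha_{c,s}$ maps $O_{\nu,c}$ onto $O_{\nu,s}$ for all $s\in c+J_{c,\nu}$. For $c\in C_0$ we ask instead that these fibres be empty.
\end{itemize}
The ideals in (d) exist because $O_\nu$ is thick and $\alpha_{c,s}$ tends to the identity uniformly; one may take the largest possible ones. Note that $(c+J_{c,\nu})\setminus\{c\}$ is a union of $C$-balls $E$ with $c_E=c$. Put
\begin{equation}\label{eq:int}
\int_gO=\bigsqcup_{E,\nu}\{\theta_E\}\times F_{E,\nu}\ \sqcup\ \bigsqcup_{c,\nu}\rv(J_{c,\nu})\times F_{c,\nu},
\end{equation}
where the first sum runs over the pairs such that the $C$-ball $E$ lies in no $c+J_{c,\nu}$. This is an $\RV$-space, with one new principal coordinate and with the labels of $E$ and $c$ as new auxiliary coordinates.

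\begin{lem}\label{lem:presents}
If $C$ is large enough, then $\int_gO$ presents $O$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:fibrewise}, we may assume that the homeomorphisms $\LL F_s\to O_s$ combine to homeomorphisms $E\times\LL F_E\to O\cap g^{-1}(E)$. These account for the first sum. For the second, the maps $\alpha_{c,s}$ give homeomorphisms
\[
(c+J_{c,\nu})\times O_{\nu,c}\to O_\nu\cap g^{-1}(c+J_{c,\nu}).
\]
The images of all the summands form a partition of $O$ into open sets.
\end{proof}

\begin{prop}\label{prop:surj}
Every marked space has a presentation.
\end{prop}
\begin{proof}
Induct on the dimension, and assume that $X$ is bounded. Choose one set $C_0$ for all field coordinates. Let $\Sigma$ be the finite set of points whose field coordinates all lie in $C_0$, and give $X\setminus\Sigma$ the radial colouring. By Lemma~\ref{lem:thick}(2), it is a finite sum of open sets on each of which some coordinate avoids $C_0$. These have presentations by Lemma~\ref{lem:presents}. Now apply Lemma~\ref{lem:cone}.
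\end{proof}

\subsection{Integration along one coordinate}
We turn to the main statement.

\begin{thm}\label{thm:kernel}
If two coloured $\RV$-spaces present the same coloured space, then they are equivalent.
\end{thm}

The proof is by induction on the dimension $n$ of the space, and ends in Section~\ref{ss:kernel}. For $n\le0$ all weights are zero, and the two $\RV$-spaces are isomorphic. So let $n\ge1$, and assume the theorem in smaller dimensions, over all parameter sets.

\begin{lem}[Integration is well-defined]\label{lem:welldef}
Up to equivalence preserving the given colouring of $O$, the $\RV$-space $\int_gO$ does not depend on the choices (a)--(d).
\end{lem}
\begin{proof}
We consider three kinds of changes.

\emph{Changing $F$.} Let $F'$ be another family which satisfies (b) and (c) for the same $\nu$ and $C$. By induction, $F_s\equiv F'_s$ over $As$ for each $s$. Lemma~\ref{lem:family} handles the first sum in~\eqref{eq:int}. For the second, take the chain from $F_c$ to $F'_c$ and multiply its part of colour $\nu$ by $\rv(J_{c,\nu})$.

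\emph{Refining $\nu$ and shrinking $J$.} Let $\nu'$ refine $\nu$, suppose that $F$ is $\nu'$-coloured, and let $J'_{c,\nu'}\subset J_{c,\nu}$ satisfy (d) for $\nu'$. Let $E$ be a $C$-ball contained in some $c+J_{c,\nu}$, and let $s\in E$. Then $c=c_E$ is $s$-definable. Let $\Theta_E$ be the set of colours $\nu'$ with $s-c\in J_{c,\nu}\setminus J'_{c,\nu'}$.

The two integrals differ only in clopen parts. These are the sums over $E$ of $\{\theta_E\}\times F_c|_{\Theta_E}$ and of $\{\theta_E\}\times F_E|_{\Theta_E}$, respectively. Now $\alpha_{c,s}$ maps $O_{\nu,c}$ onto $O_{\nu,s}$ when $s-c\in J_{c,\nu}$, and it maps $O_{\nu',c}$ onto $O_{\nu',s}$ when $s-c\in J'_{c,\nu'}$. Taking differences, it restricts to an $s$-definable homeomorphism $O_c|_{\Theta_E}\to O_s|_{\Theta_E}$ which preserves $\nu$. By induction, $F_c|_{\Theta_E}\equiv F_E|_{\Theta_E}$ over $As$, as $\nu$-coloured $\RV$-spaces. Apply Lemma~\ref{lem:family}.

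\emph{Enlarging $C$.} Let $C'\supset C$, and suppose that the ideals satisfy (d) for $C'$. Then a $C$-ball meeting $C'$ lies in no $c+J_{c,\nu}$ with $c\in C$. For these balls $E$, Lemma~\ref{lem:cut} replaces $\{\theta_E\}\times F_E$ by $(E/C')\times F_E$. The result is isomorphic to the integral for $C'$.

Given two sets of choices, take a common refinement $\nu'$, a family $F'$ for it, and a set $C'$ which works for $F'$ and contains both given sets. From either set of choices, first shrink the ideals, then pass to $C'$, then to $F'$, and then to $\nu'$. The two resulting families of ideals have a common shrinking.
\end{proof}

In particular, $\int_gO$ always presents $O$, by Lemma~\ref{lem:presents} and Proposition~\ref{prop:lift}. It is additive for finite definable open partitions of $O$, and to compare two integrals we may refine the colouring at will.

\begin{lem}[Product formula]\label{lem:product}
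Let $\nu$ satisfy (a), and let $D_\nu=a_\nu+\rv^{-1}(\Delta_\nu)$ be a definable family of open cells. Let $F$ be a definable $\nu$-coloured subset of a power of $\RV$, with designated principal coordinates. Suppose that, for each $s$, the part of $F$ where $s\in D_\nu$ is an $\RV$-space presenting $O_s$ over $As$. Then
\[
\int_gO\equiv\bigsqcup_\nu\Delta_\nu\times F_\nu .
\]
\end{lem}
\begin{proof}
There are finitely many $a_\nu$ by (H2), so the right side is an $\RV$-space. Use the given presentations in (b). Choose $C$ to contain all $a_\nu$ and to prepare the family $D_\nu$. Choose the ideals so that $c+J_{c,\nu}$ is inside $D_\nu$ or disjoint from it. Then~\eqref{eq:int} is isomorphic to $\bigsqcup_\nu(D_\nu/C)\times F_\nu$. Apply Lemma~\ref{lem:cut}.
\end{proof}

\subsection{Changing the coordinate}
Fix a bounded space $X$ of dimension at most $n$. Apply Proposition~\ref{prop:triv} to each field coordinate, and also to each pair $(g,h)$ of distinct field coordinates. For a pair we obtain an open set $U_{gh}\subset K^2$. Choose one finite set $C_0$ which works for all single coordinates, and such that the horizontal and vertical sections of every $U_{gh}$ over $K\setminus C_0$ are cofinite.

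The next proof is a topological version of the argument with bi-twisted boxes in~\cite[Sec.\,5.5]{SV}.

\begin{lem}[Fubini]\label{lem:fubini}
Let $O\subset X$ be a coloured definable open set on which $g$ and $h$ avoid $C_0$ and $(g,h)\in U_{gh}$. Then $\int_gO\equiv\int_hO$.
\end{lem}
\begin{proof}
Write $O_p$ for the fibre of $(g,h)$ over $p=(s,t)$, and $\alpha$ for the trivialization over $U_{gh}$. Refine the colouring so that it satisfies (a) for both $g$ and $h$. For a colour $\nu$ and $p\in U_{gh}$, there is a largest ideal $J\subset\cO$ such that $\alpha_{p,p'}$ is defined and maps $O_{\nu,p}$ onto $O_{\nu,p'}$ for all $p'\in p+(J\times J)$. This ideal is constant on $p+(J\times J)$. After adding it to the colour, we may assume that one ideal $J_\nu$ has this property at every $p$ with $O_{\nu,p}\neq\emptyset$.

\emph{Step 1: open cells in the plane.} Choose a definable family of coloured presentations $F_p$ of $O_p$. Choose balanced sets $C_s$ such that $F_{s,t}$ depends only on the $C_s$-cell of $t$. Next, choose a balanced set $C$ such that, as $s$ runs over a $C$-ball, the labelled points of $C_s$ are functions of $s$ with the Jacobian property, and the following data are constant:
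\begin{itemize}
\item the set $K/C_s$ and the presentations attached to its elements;
\item for each $\nu$, the set of $C_s$-cells which contain a point $\bar t$, where $\bar t$ is formed using $C_s$ and $J_\nu$.
\end{itemize}

Given $\nu$ and $p$, form $\bar s$ using $C$ and $J_\nu$, then form $\bar t$ using $C_{\bar s}$ and $J_\nu$, and put $\bar p=(\bar s,\bar t)$. Let $\kappa$ be the label of the pair of cells containing $\bar s$ and $\bar t$. For fixed $\nu$, each level set of $\kappa$ has the form
\[
\Omega=\{(s,t)\mid s\in D,\ \rv(t-b(s))\in\Delta'\}.
\]
Here $D=a+\rv^{-1}(\Delta)$ and $\rv^{-1}(\Delta')$ are open cells. The function $b$ has the Jacobian property on $D$ if $\Delta$ is a singleton, and is constant otherwise.

Add $\kappa$ to the colour; the parts remain thick since $b$ is Lipschitz. The presentation $F_{\bar p,\nu}$ depends only on $(\nu,\kappa)$, and it presents $O_{\nu,p}$ through $\alpha_{\bar p,p}$. Append the label $\kappa$ to it, and rename the new colour $\nu$. We obtain one coloured set $F$ such that, for every $p$, the part of $F$ where $p\in\Omega_\nu$ presents $O_p$.

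Apply Lemma~\ref{lem:product} to the coordinate $h$ on the fibre $g=s$, for $s\notin C_0$, using the restriction of $\alpha$. It shows that $O\cap g^{-1}(s)$ is presented by the sum of the $\Delta'_\nu\times F_\nu$ with $s\in D_\nu$. A second application gives
\begin{equation}\label{eq:double}
\int_gO\equiv\bigsqcup_\nu\Delta_\nu\times\Delta'_\nu\times F_\nu .
\end{equation}
This computation applies to any description of the sets $\Omega_\nu$ in the above form, and also with $g$ and $h$ interchanged.

\emph{Step 2: interchanging the variables.} Split the colours into two cases.

Suppose first that $b(s)+\rv^{-1}(\Delta')$ does not depend on $s\in D$. By Lemma~\ref{lem:cells}(1), $\Omega$ is then a product of two open cells. Using this description, \eqref{eq:double} gives the same result in both orders.

Otherwise $\mu=\rv(b')\neq0$, and the elements of $\Delta'$ have norm less than the radius of the open ball $b(D)$. By the Jacobian property,
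\[
\Omega=\{(s,t)\mid t\in b(D),\ \rv(s-b^{-1}(t))\in-\mu^{-1}\Delta'\}.
\]
By Lemma~\ref{lem:cells}(2), $b(D)$ is an open cell for which $\Delta^*$ is a singleton. So integrating along $h$ gives $\bigsqcup_\nu\Delta^*_\nu\times(-\mu_\nu^{-1}\Delta'_\nu)\times F_\nu$, which is isomorphic to~\eqref{eq:double}.
\end{proof}

\begin{prop}\label{prop:change}
There is a finite definable set $C_1\supset C_0$ with the following property. If $O\subset X$ is a coloured definable open set on which two field coordinates $g,h$ avoid $C_1$, then $\int_gO\equiv\int_hO$.
\end{prop}
\begin{proof}
It suffices to treat one pair $g\neq h$.

\emph{Step 1: reduction to a curve.} Inside the set where $g$ and $h$ avoid $C_0$, consider the open set where $(g,h)\in U_{gh}$. For each further field coordinate $l$, consider also the open set where
\[
l\notin C_0,\qquad(g,l)\in U_{gl},\qquad(h,l)\in U_{hl}.
\]
By Lemma~\ref{lem:fubini}, applied once or twice, $\int_g$ and $\int_h$ agree on open subsets of each of these sets. Let $Z$ be the complement of their union in the set where $g$ and $h$ avoid $C_0$. By Lemma~\ref{lem:thick}(2), the two integrals agree on open sets disjoint from $Z$. So it suffices to find a definable clopen $V\subset O$ which contains $Z\cap O$ and satisfies $\int_gV\equiv\int_hV$.

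For $x\in Z$, the values $g(x)$ and $h(x)$ are interalgebraic, and every other field coordinate of $x$ is algebraic over them. Hence $g$ and $h$ are finite-to-one on $Z$.

\emph{Step 2: the choice of $C_1$.} By (H1) and (H3) there is a balanced set $C\supset C_0$ such that, over each $C$-ball $E$, the set $Z$ is a finite disjoint union of labelled sections $z\colon E\to Z$ of $g$. We call them branches. We may assume that their field coordinates have the Jacobian property, and that their $\RV$-coordinates and mutual distances are constant. For a branch $z$, the function $b=h\circ z$ has non-zero derivative. On the clopen set where $g\in E$ and $h\in b(E)$, put
\[
w(x)=b^{-1}(h(x))-g(x),\qquad r_z(x)=\max\bigl(|w(x)|,\,d(x,z(g(x)))\bigr).
\]
The function $r_z$ vanishes exactly on the branch, and is locally constant elsewhere.

Re-embed this clopen set as follows. Keep the $\RV$-coordinates, and take as field coordinates $g$, $w$, and the differences between the field coordinates of $x$ and those of $z(g(x))$. The condition $h=b(s)$ becomes $g=s-w$. So Proposition~\ref{prop:sections} gives a balanced set $C_1\supset C$ such that, for $s\in E$ at distance $\gamma>0$ from $C_1$, there is a homeomorphism
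\begin{equation}\label{eq:sections}
\{g=s,\ r_z<\gamma\}\to\{h=b(s),\ r_z<\gamma\}
\end{equation}
which preserves $r_z$ and is definable over $s$ and the label of $z$.

By Proposition~\ref{prop:surj}, applied with an additional marking, there is a definable family of presentations $G_s$ of the fibres $X\cap g^{-1}(s)$ such that the domains and level sets of all $r_z$ are unions of boxes. Enlarge $C_1$ so that $G_s$, together with the functions $r_z$ on it, is constant on $C_1$-balls. None of this depends on $O$.

\emph{Step 3: the neighbourhood $V$.} Let $z(s)\in O$. Consider the ideals $I$ whose elements have norm less than the distance from $s$ to $C_1$, and less than the distances between the branches over $s$. Let $I(z,s)$ be the largest of these for which the set
\[
\{g\in s+I,\ r_z\in|I|\}
\]
lies in $O$ and has a single colour. It exists, since these sets form a neighbourhood basis at $z(s)$, and it is constant on $s+I(z,s)$. Let $V$ be the union of the resulting sets, which are pairwise equal or disjoint.

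The set $V$ is open. To see that it is closed in $O$, let $x\in O\setminus Z$ lie in its closure. Only finitely many branches are relevant near $x$. So for some branch $z$ and some $I=I(z,s)$, the corresponding set contains a point $x'$ with $r_z(x')=r_z(x)>0$ and $|g(x')-g(x)|<r_z(x)$. That set then contains $x$.

For each branch $z$, the set of $s$ with a given value $I$ of $I(z,s)$ and a given colour of $z(s)$ is invariant under $I$. It is therefore a union of $I$-cells $D$ of a balanced set which prepares all these sets. This partitions $V$ into the thick sets
\[
V_\nu=\{g\in D,\ r_z\in|I|\},
\]
where the colour $\nu$ is the label of $z$ together with the label of the cell containing $\bar s$, for $s\in D$. This colouring refines the given one and satisfies (a) for $g$ and $h$.

Let $F_\nu$ be the part of $G_s$ where $r_z\in|I|$, with the label $\nu$ appended. It does not depend on $s\in D$, and it presents the fibre $g=s$ of $V_\nu$. As $w\in I$ on $V_\nu$ and $D$ is invariant under $I$, we have $h(V_\nu)=b(D)$, and the fibre of $V_\nu$ over $h=b(s)$ is $\{h=b(s),\ r_z\in|I|\}$. By~\eqref{eq:sections}, $F_\nu$ presents this fibre as well. Writing $D$ and $b(D)$ as open cells, Lemma~\ref{lem:product} gives
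\[
\int_gV\equiv\bigsqcup_\nu\Delta_\nu\times F_\nu,\qquad
\int_hV\equiv\bigsqcup_\nu\Delta^*_\nu\times F_\nu.
\]
These are isomorphic by Lemma~\ref{lem:cells}(2).
\end{proof}

\subsection{The kernel of the lifting map}\label{ss:kernel}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $\LL R\to\LL S$ be a colour-preserving definable homeomorphism between spaces of dimension $n$. By inverting large coordinates and using Proposition~\ref{prop:lift}, we may assume that both spaces are bounded. Let $X$ be the graph. Write $u$ and $v$ for its field coordinates coming from $\LL R$ and from $\LL S$. We identify the three spaces as sets. A thick subset of $\LL R$ or of $\LL S$ is thick in $X$.

Let $C_1\ni0$ be as in Proposition~\ref{prop:change}. Let $\Sigma$ be the finite set of points at which all $u_i$ lie in $C_1$ or all $v_j$ lie in $C_1$. Colour $O=X\setminus\Sigma$ by the given colouring, together with the radial colourings coming from $\LL R$ and from $\LL S$. Partition $O$ into finitely many definable open sets, on each of which some field coordinate avoids $C_1$, and let $Q$ be the sum of the corresponding integrals. By Proposition~\ref{prop:change} and additivity, $Q$ does not depend on this partition or on the coordinates used, up to equivalence.

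The two radial colourings define the same neighbourhoods of $\Sigma$ in $X$, so they give isomorphic cones $\widehat Q$. By symmetry, it now suffices to prove that $R\equiv\widehat Q$.

Take a balanced set $C\supset C_1$ which contains all $u$-coordinates of the points of $\Sigma$. Apply Lemma~\ref{lem:cut} with $a=0$ to each principal coordinate of $R$. This gives
\[
R\equiv R^C=\{(E_1,\dots,E_N,\zeta)\in(K/C)^N\times\RV^m\mid E_1\times\dots\times E_N\times\{\zeta\}\subset\LL R\}.
\]
Identify $\LL R^C$ with $\LL R$ by translations. The points of $\Sigma$ are then boxes of $R^C$, and $R^C$ is isomorphic to the cone of $R^C\setminus\Sigma$ for the radial colouring of $\LL R$. By Lemma~\ref{lem:cone}, it remains to show that $R^C\setminus\Sigma\equiv Q$, preserving this colouring and the given one.

For $x\in O$, let $i(x)$ be the least index for which the distance from $u_i$ to $C_1$ is maximal. Let $\gamma(x)>0$ be the minimum of this distance and the distance from $x$ to $\Sigma$ in $\LL R$. Let $B(x)$ be the open ball of radius $\gamma(x)$ around $x$ in $\LL R$. These balls partition $O$, and they have the following properties.
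\begin{itemize}
\item The index $i$ and the radial colouring of $\LL R$ are constant on each of them.
\item Each is a union of boxes of $R^C$, because every $u_j(x)$ is within distance $\gamma(x)$ of $C$.
\item Each is the product of a ball in the coordinate $u_{i(x)}$, disjoint from $C_1$, with a set in the other coordinates. This holds because $0\in C_1$.
\end{itemize}

Refine the given colouring of $\LL R$ as in Lemma~\ref{lem:thick}(1). The refinement is still constant on the boxes of $R$, since $\rv$ maps open balls onto open balls of the same radius. Let $\nu$ consist of this refinement and of $B(x)$. Each part $O_\nu$ is thick and is a union of boxes of $R^C$. It is also the product of a ball $D_\nu$ in the coordinate $u_i$ with a set in the other coordinates. So the corresponding part of $R^C$ has the form $(D_\nu/C)\times F_\nu$.

Compute $Q$ by integrating along $u_i$ on the set where $i(x)=i$. In (a) use $\nu$. In (b) use the fibres of the corresponding part of $R^C$ over the cell of $u_i$. In (c) use $C$. In (d) use ideals such that $c+J_{c,\nu}$ is inside $D_\nu$ or disjoint from it. The part of colour $\nu$ in~\eqref{eq:int} is then $(D_\nu/C)\times F_\nu$. With these choices $Q$ is isomorphic to $R^C\setminus\Sigma$, as required.
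\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Proposition~\ref{prop:surj}. Part (2) is Proposition~\ref{prop:lift} together with Theorem~\ref{thm:kernel}. As $\LL$ respects sums and products, we obtain the isomorphism of semirings. For pairs, use the indicator function of the subset as marking.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SV}]
An $\RV$-space of constant weight is discrete: points near a given one have the same principal coordinates, and there are finitely many such points. So Proposition~\ref{prop:lift} lifts the isomorphisms of $\RV[*]$, and $\LL$ is well-defined on $\K_+\RV[*]/I_{\mathrm{sp}}$. It is surjective by Proposition~\ref{prop:surj}.

Splitting an $\RV$-space $R$ according to weight gives a class $[R]$ in $\K_+\RV[*]/I_{\mathrm{sp}}$. This class is additive for all finite definable partitions. It is invariant under $\equiv$, since a blow-up replaces a multiple of $[\{1\}]$ by the same multiple of $[\rv(\cM)]$.

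Now let $f\colon\LL R\to\LL S$ be a definable bijection. There is a finite definable partition of $\LL R$ on whose parts $f$ is a homeomorphism onto its image. To see this, split by weight, apply generic continuity on the boxes, and induct on dimension using Proposition~\ref{prop:surj}; then do the same for $f^{-1}$. Let $R'$ and $S'$ present $\LL R$ and $\LL S$, marked by this partition and by its image. Theorem~\ref{thm:kernel} gives $R\equiv R'$ and $S\equiv S'$, and shows that corresponding parts of $R'$ and $S'$ are equivalent. Hence $[R]=[S]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:an}]
Take $A=K_0$. The algebraic and the analytic theory are both effective and $1$-h-minimal~\cite[Sec.\,3.3]{SV}. They define the same subsets of the powers of $\RV$, by the quantifier elimination of~\cite{Ri}; see~\cite[Sec.\,5.6]{SV}. So they have the same $\RV$-spaces and the same relation $\equiv$. Apply Theorem~\ref{thm:main} in both languages, and use Lemma~\ref{lem:function} to embed $\LL R$ in a power of the field.
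\end{proof}

\begin{remark}\label{rem:nec}
Suppose that Theorem~\ref{thm:main}(2) holds in some $1$-h-minimal theory over every parameter set $A\subset K$. For an $A$-definable $\xi\in\RV^\times$, the $\RV$-spaces $\{\xi\}$ and $\{1\}$ of weight one are isomorphic. So $\rv^{-1}(\xi)$ is $A$-definably homeomorphic to $1+\cM$, and therefore contains an $A$-definable point. Thus the theory is effective.
\end{remark}

\end{document}
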